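# The Layered Phase of Five-Dimensional Compact Electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that anisotropic $U(1)$ lattice gauge theory in five dimensions has the layered phase predicted by Fu and Nielsen, for both the Wilson and the Villain action. In this phase charges are confined across a stack of four-dimensional layers, while every layer carries a massless photon. We show that the field strength two-point function scales to the four-dimensional Maxwell propagator, with a residue that is positive at every transverse momentum. The residue is bounded below using Fourier duality and inequalities for discrete Gaussians. The form of the propagator is deduced from reflection positivity in coordinate and diagonal hyperplanes.

**Contents.** 1. Introduction and Motivation. 2. Fourier Duality for Anisotropic Gauge Theories. 3. Fluctuations of the Flux. 4. Reflection Positive 2-Form Fields. 5. The Layered Phase.

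## 1 Introduction and Motivation

This paper shows that a translation invariant gauge theory in five dimensions can have photons which propagate in only four. The mechanism was proposed in 1984 by Fu and Nielsen [FN], who named the resulting state the *layered phase*. They considered compact $U(1)$ gauge theory on $\mathbb Z^4\times\mathbb Z$, weakly coupled within the layers $\mathbb Z^4\times\{s\}$ and strongly coupled between them, and argued using mean field theory and its corrections. The phase was later studied by simulation, for instance by Berman and Rabinovici [BR], by Hulsebos, Korthals-Altes and Nicolis [HKN], and by Dimopoulos, Farakos and Vrentzos [DFV]. It is a lattice relative of Dvali and Shifman's proposal [DS] for trapping a gauge field on a wall by means of a confining bulk.

For a single layer, the Coulomb phase was constructed by Guth [Gu] and by Fröhlich and Spencer [FS], and convergence to Maxwell theory was studied by Driver [Dr]. Wilson loops in the coupled system can be estimated by established methods, those of Ginibre [Gi] and of Durhuus and Fröhlich [DF]. These estimates don't tell us what becomes of the photon, and to our knowledge that question has remained open. The difficulty is that coupling the layers introduces electric charges into a theory which already contains magnetic monopoles. Either kind of matter could make the photon massive, and the electric kind could let it travel between layers.

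Write $\beta$ and $\beta'$ for the inverse couplings within and between layers, and $F^s$ for the field strength in layer $s$. We call $\beta'$ *subcritical* if the corresponding XY or Villain spin model on $\mathbb Z^4$ has an exponentially decaying two-point function; all small $\beta'$ are subcritical. Given a 2-form $u$ on $\mathbb R^4$, let $u_\varepsilon$ assign to a plaquette with centre $x$ the appropriate component of $\varepsilon^2u(\varepsilon x)$. Let $\Pi$ be the $L^2$ projection onto exact 2-forms, which is the covariance of the free Maxwell field.

**Theorem 1.1.** *Use either the Wilson or the Villain action, and let $\beta'$ be subcritical. For all sufficiently large $\beta$, the infinite volume state with free boundary conditions has the following properties.*

1. *There are $C,m>0$ such that the Wilson loop around a rectangle of length $R$ along the layers and height $T$ across them has expectation at most $(Ce^{-mR})^T$. A Wilson loop inside a layer has expectation at least as large as in the four-dimensional theory at coupling $\beta$.*
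2. *There are even summable sequences $Z$ and $B$ such that, for all smooth compactly supported real 2-forms $u,v$,*
$$\lim_{\varepsilon\to0}\langle F^s(u_\varepsilon)F^t(v_\varepsilon)\rangle=Z(s-t)\,(u,\Pi v)+B(s-t)\,(u,v).$$
3. *For every transverse momentum $p_5$ we have $\hat Z(p_5)\ge\beta/8$.*

The term involving $B$ is a contact term. So the propagator has a pole at $p_1^2+\dots+p_4^2=0$ whatever the value of $p_5$: the photon is massless and has no dispersion in the fifth direction.

**Remark 1.2.** The proof has two independent halves. One determines the *form* of the propagator, and works at all couplings. The other shows that its *residue* is positive, and this is where the hypotheses are used.

In Section 2 we rewrite the theory as a mixture of discrete Gaussians and derive comparison inequalities. In Section 3 we use them to bound the variance of the dual flux, from above on exact forms and from below on coexact forms. Trapping a phase between two comparisons in this way goes back to work on $\mathbb Z_N$ theories [EPS, FS]. In Section 4 we show that reflection positivity forces the two-point function to become rotation invariant at long distances. Finally, in Section 5 we combine these results.

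We only treat the two-point function of the field strength, and we prove summable rather than exponential decay of $Z$. It would be natural to try to strengthen both statements, and to study the boundary of the phase.

## 2 Fourier Duality for Anisotropic Gauge Theories

### 2.1 The Theory and its Dual

We write $d$ for the coboundary on lattice forms, $\delta$ for its adjoint, and $(\cdot,\cdot)$ and $|\cdot|$ for the $\ell^2$ pairing and norm. Constants $C$ may change from line to line.

The *Wilson* and *Villain* weights are the functions on $\mathbb R/2\pi\mathbb Z$ given by
$$w_\beta(\theta)\propto e^{\beta\cos\theta},\qquad w_\beta(\theta)\propto\sum_{k\in\mathbb Z}e^{-\beta(\theta+2\pi k)^2/2},$$
normalized to have mean one. Both are smooth, positive, even, and decreasing on $[0,\pi]$.

**Definition 2.1.** The *anisotropic gauge theory* on a box in $\mathbb Z^4\times\mathbb Z$ is the probability measure on circle-valued 1-forms $A$ with density proportional to $\prod_Pw_P(dA(P))$. Here $w_P=w_\beta$ if the plaquette $P$ lies in a layer, and $w_P=w_{\beta'}$ otherwise. The *field strength* is
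$$F(P)=-(\log w_P)'(dA(P)).$$

For the Wilson action, $F=\beta\sin dA$ inside a layer. The *spin model* at $\beta'$ has angles $\phi_x$ for $x\in\mathbb Z^4$, weight $\prod_{x\sim y}w_{\beta'}(\phi_x-\phi_y)$ and free boundary conditions. Its two-point function is $G(x)=\langle\cos(\phi_0-\phi_x)\rangle$.

Expanding each weight in characters gives the classical duality transformation [BMK]: for any real 2-form $u$,
$$\int\prod_Pw_P(dA+u)\,\mathcal DA=\sum_{n:\ \delta n=0}e^{i(n,u)}\prod_P\hat w_P(n_P).$$
The coefficients $\hat w_P$ are positive, so they define a random integer 2-form $n$, the *flux*. Differentiating twice at $u=0$ we find
$$\operatorname{Var}(F,u)=\sum_Pc_Pu_P^2-\operatorname{Var}(n,u),\qquad c_P=\langle-(\log w_P)''\rangle.\tag{2.1}$$
In particular $\operatorname{Var}(F,u)\le M|u|^2$, where $M$ depends only on the couplings. The same identity holds in the spin model, with the flux replaced by an integer current $J$ satisfying $\delta J=0$.

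Both weights have a representation
$$\hat w_\beta(n)=\int e^{-n^2/2\kappa}\,\eta_\beta(d\kappa)\tag{2.2}$$
with $\eta_\beta$ a probability measure on $(0,\infty)$. For the Villain weight $\eta_\beta$ is the point mass at $\beta$. For the Wilson weight this is a theorem of Hartman and Watson [HW]. Under the density $w_\beta$, the variable $\sqrt\beta\,\theta$ converges to a standard Gaussian as $\beta\to\infty$. Taking $n$ of order $\sqrt\beta$ in (2.2), we see that the Laplace transform of $\beta/\kappa$ converges to that of the constant $1$. Hence
$$\eta_\beta(\kappa<\beta/2)\to0\quad\text{as }\beta\to\infty.\tag{2.3}$$

### 2.2 Discrete Gaussians

Let $L$ be a lattice in a real vector space with a positive definite quadratic form $Q$. Write $\rho_Q(S)=\sum_{x\in S}e^{-Q(x)/2}$, and write $\mathbb E_Q$ for expectation in the associated probability measure on $L$. We'll use two results of Regev and Stephens-Davidowitz.

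**Theorem 2.2** ([RS]). *For linear functionals $\ell,\ell'$ we have $\mathbb E_Q[\ell^2\ell'^2]\ge\mathbb E_Q[\ell^2]\,\mathbb E_Q[\ell'^2]$. For every vector $x$, the ratio $\rho_Q(L+x)/\rho_Q(L)$ is a decreasing function of $Q$.*

The lattice needn't have full rank, since we can adjoin generators and send their lengths to infinity.

**Lemma 2.3.** *The second moment $\mathbb E_Q[\ell^2]$ is decreasing in $Q$. More generally, if $\pi\colon L\to L'$ is a surjection of lattices and $Q\ge Q'\circ\pi$, then $\mathbb E_Q[(\ell\circ\pi)^2]\le\mathbb E_{Q'}[\ell^2]$.*

*Proof.* The derivative of $\mathbb E_Q[\ell^2]$ in the direction $\ell'^2$ is $-\frac12\operatorname{Cov}(\ell^2,\ell'^2)\le0$, which proves the first claim.

For the second, let $r=Q-Q'\circ\pi$, and decrease $Q$ to $Q'\circ\pi+tr$ with $0<t\le1$. By Poisson summation on $\ker\pi$, the ratio $\rho_{tr}(x+\ker\pi)/\rho_{tr}(\ker\pi)$ is at most $1$, and tends to $1$ as $t\to0$. The claim follows by dominated convergence. $\square$

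### 2.3 Comparing Couplings

We now treat the variables $\kappa_P$ in (2.2) as random, as Aizenman, Harel, Peled and Shapiro [AHPS] do for height functions and spin models. Given $\kappa$, the flux is a discrete Gaussian on $L=\{n:\delta n=0\}$, with $Q=\sum_P n_P^2/\kappa_P$. The law of $\kappa$ has density proportional to $\mathcal Z(\kappa)=\rho_Q(L)$ with respect to the product of the measures $\eta$. We allow $\kappa_P=0$, which forces $n_P=0$ and amounts to deleting the plaquette.

Call an expectation value *monotone* if it is the average of a nonnegative increasing function of $\kappa$. The variances $\operatorname{Var}(n,u)$ are monotone by Lemma 2.3. Wilson loops are monotone by Theorem 2.2, since the loop around an integer surface $S$ has conditional expectation $\rho_Q(L+S)/\rho_Q(L)$.

**Lemma 2.4.** *A monotone expectation value*

1. *decreases if a set of plaquettes is deleted;*
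2. *increases if we fix $\kappa_P=K$ on a set of plaquettes and let $K\to\infty$;*
3. *decreases if the law of $\kappa$ is replaced by the product of the measures $\eta$.*

*Proof.* The mixed second derivatives of $\log\mathcal Z$ are positive multiples of $\operatorname{Cov}(n_P^2,n_{P'}^2)\ge0$. By the FKG inequality, the conditional law of any set of coordinates of $\kappa$ is therefore stochastically increasing in the remaining coordinates. This gives the first two claims. The third is Harris's inequality, because $\mathcal Z$ is increasing. $\square$

In particular the expectation of every character of $A$ increases with the box. So the infinite volume state exists, and is invariant under all lattice symmetries preserving the layering. We define $\operatorname{Var}(n,u)$ in infinite volume by taking the limit in (2.1).

## 3 Fluctuations of the Flux

From now on $d$ and $\delta$ are the operators of $\mathbb Z^4$. Fix a finitely supported real sequence $\lambda$ with $|\lambda|=1$, and set
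$$n^\lambda=\sum_s\lambda_sn^s,\qquad F^\lambda=\sum_s\lambda_sF^s.$$
These are random 2-forms on $\mathbb Z^4$. None of our constants will depend on $\lambda$.

### 3.1 Exact Test Forms

An exact form only detects the flux that leaves a layer, so we expect its variance to be small.

**Proposition 3.1.** *If $\beta'$ is subcritical, there is a constant $D$, independent of $\beta$, such that $\operatorname{Var}(n^\lambda,df)\le4D|df|^2$ for every finitely supported 1-form $f$.*

*Proof.* Let $J^s$ be the flux through the plaquettes between layers $s$ and $s+1$, viewed as a 1-form on $\mathbb Z^4$. Conservation of flux gives
$$(n^\lambda,df)=\pm\sum_s(\lambda_s-\lambda_{s+1})(J^s,f).$$
Apply Lemma 2.4(2) to all the plaquettes inside layers. As $K\to\infty$ the connection on each layer of a finite box becomes flat, so we can gauge it to zero. The transverse links then form independent copies of the spin model, one for each gap, and $J^s$ is the current of the $s$th copy. Since $\sum_s(\lambda_s-\lambda_{s+1})^2\le4$, it suffices to prove $\operatorname{Var}(J,f)\le D|df|^2$ in the spin model.

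We use the usual embedded Ising model. Take $\phi_x\in(-\pi,\pi]$ and condition on all the values $|\phi_x|$. The signs $\sigma_x$ of the angles form an Ising ferromagnet, because $w_{\beta'}$ decreases on $[0,\pi]$. The observable $j_{xy}=-(\log w_{\beta'})'(\phi_x-\phi_y)$ is odd under flipping both signs, so it equals $\alpha_x\sigma_x+\alpha_y\sigma_y$. As it is Lipschitz and periodic, $|\alpha_x|\le C|\sin\phi_x|$ and $|\alpha_y|\le C|\sin\phi_y|$. Ising correlations are nonnegative, so for edges $e,e'$,
$$|\langle j_ej_{e'}\rangle|\le C\sum_{x\in e,\ x'\in e'}\langle\sin\phi_x\sin\phi_{x'}\rangle\le C\sum_{x\in e,\ x'\in e'}G(x-x').$$

By (2.1) the covariance of $J$ decays exponentially, so its Fourier transform is a smooth positive semidefinite matrix. Since $\delta J=0$, this matrix annihilates the gradient direction at each momentum $p$. By continuity it vanishes at $p=0$, and by positivity it is $O(|p|^2)$. It is therefore bounded by a multiple of the symbol of $\delta d$. $\square$

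### 3.2 Coexact Test Forms

On coexact forms the flux should have variance of order $\beta$, unless it is screened by monopoles. To bound their effect we'll need a local Poincaré lemma, of the kind used in [FS].

We work in $\Lambda=[-N,N]^4$. A *cube* means a 3-cell, and two cubes are *adjacent* if they are faces of one 4-cell. The restriction of a closed 3-form to a connected component of any set containing its support is again closed.

**Lemma 3.2.** *Let $q$ be a closed real 3-form on $\Lambda$, supported on a connected set of $\ell$ cubes. For every 3-form $h$,*
$$|(q,h)|\le C\ell^C|q|_1\max|\delta h(P)|,$$
*where the maximum is over plaquettes within distance $C\ell$ of the set.*

*Proof.* Choose a sub-box of $\Lambda$ with equal sides of length at most $C\ell$, containing the set, such that the set avoids those faces of the sub-box which are not in $\partial\Lambda$. The forms on the sub-box which vanish on those faces make up a tensor product of four interval complexes.

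If the sub-box is $\Lambda$, the cohomology lies in degree $0$. Otherwise every interval has a constrained end, and any cohomology lies in degree $4$. In both cases there is none in degree $3$. Partial summation contracts each interval complex onto its cohomology, with norm at most $C\ell$. So $q=dm$, where $m$ is supported in the sub-box and $|m|_1\le C\ell^C|q|_1$. Now use $(q,h)=(m,\delta h)$. $\square$

**Proposition 3.3.** *There is an absolute constant $\beta_1$ such that, for $\beta\ge\beta_1$, every $\beta'$, and every finitely supported 3-form $h_0$,*
$$\operatorname{Var}(n^\lambda,\delta h_0)\ge\tfrac\beta4|\delta h_0|^2.$$

*Proof.* Write $u=\delta h_0$ and $g=\beta/2$. By Lemma 2.4(1) we may delete the transverse plaquettes. The layers become independent, so it suffices to treat one layer, in a large box $\Lambda$. By Lemma 2.4(3) we may take the $\kappa_P$ to be independent.

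Call a plaquette *bad* if $\kappa_P<g$, and call a cube bad if it has a bad face. We may lower $\kappa_P$ to $0$ on bad plaquettes and to $g$ on the others. Write $\epsilon$ for the probability that a plaquette is bad, which tends to zero by (2.3).

**Step 1: Poisson summation.** Let $V$ be the space of real coclosed 2-forms vanishing on bad plaquettes. Given the bad set, $n$ is a discrete Gaussian on the integer points of $V$. The dual lattice consists of the orthogonal projections $Y$ of integer 2-forms onto $V$. Give it the weight $e^{-2\pi^2g|Y|^2}$. Poisson summation shows that, for $v\in V$,
$$\operatorname{Var}(n,v)=g|v|^2-4\pi^2g^2\,\mathbb E(Y,v)^2.$$
So the conditional covariance of $n$ is $gH$, where $0\le H\le1$ and $H$ vanishes on $V^\perp$. For any $v\in V$ we then have
$$(u,(1-H)u)\le2|u-v|^2+8\pi^2g\,\mathbb E(Y,v)^2.\tag{3.1}$$
We'll choose $v$ so that the right side has average $o(1)|u|^2$ as $\beta\to\infty$, uniformly in $u$ and $\Lambda$. This will prove the proposition.

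**Step 2: Avoiding the bad cubes.** For each component $\mathcal C$ of the set of bad cubes, let $r_{\mathcal C}$ be the orthogonal projection of $h_0$ onto the closed forms supported on $\mathcal C$. Since $|r_{\mathcal C}|^2=(r_{\mathcal C},h_0)$, Lemma 3.2 gives
$$|r_{\mathcal C}|\le C|\mathcal C|^C\max\{|u(P)|:\operatorname{dist}(P,\mathcal C)\le C|\mathcal C|\}.\tag{3.2}$$
Set $h=h_0-\sum_{\mathcal C}r_{\mathcal C}$ and $v=\delta h$.

The form $h$ is orthogonal to every closed form supported on bad cubes. By linear algebra $h=h'+h''$, where $h'$ is supported on good cubes and $h''$ is orthogonal to all closed forms. Then $\delta h''=0$, so $v=\delta h'\in V$.

**Step 3: Comparison with a local monopole gas.** The boundary of a good cube lies in $V$. So if $Y$ is the projection of an integer form $m$, then $dY=dm$ on good cubes. Let $q$ be this restriction. The map $Y\mapsto q$ is onto the lattice $\Gamma$ of restrictions of closed integer 3-forms to the good cubes. Moreover
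$$(Y,v)=(q,h'),\qquad |q|^2\le16|Y|^2.$$
As $2\pi^2>16$, Lemma 2.3 says that we only increase $\mathbb E(Y,v)^2$ by giving $q\in\Gamma$ the weight $e^{-g|q|^2}$ instead. We do so.

Call a component of the union of the bad cubes and $\operatorname{supp}q$ a *cluster*. Erasing $q$ on a cluster preserves $\Gamma$, and so does changing its sign there. The sign symmetry gives
$$\mathbb E(q,h')^2=\mathbb E\sum_{\mathcal K}(\tilde q_{\mathcal K},h)^2,\tag{3.3}$$
where $\tilde q_{\mathcal K}$ is any closed form supported on the cluster $\mathcal K$ and agreeing with $q$ on its good cubes.

A closed integer 3-form is a flow on the graph whose vertices are the 4-cells and the exterior of $\Lambda$. Decompose such a flow into simple cycles without cancellation, and discard the cycles containing no good cube. This lets us arrange that $|\tilde q_{\mathcal K}|_1\le|\mathcal K|\sum_{c\in\mathcal K}|q_c|$.

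**Step 4: The Peierls estimate.** From now on we average over both the bad set and $q$. For a cube $c$, let $L_c$ be the number of bad cubes in its cluster plus the sum of $|q|$ over that cluster. Set $L_c=0$ if $c$ is in no cluster.

By erasure, a prescribed cluster with prescribed charges has conditional probability at most $\prod e^{-g|q_c|}$. Any $t$ given cubes are all bad with probability at most $(6\epsilon^{1/4})^t$, since a cube has six faces and a plaquette lies in at most four cubes. Put $\epsilon_1=\max(\epsilon^{1/4},e^{-g})$. Counting connected sets, we find for $t\ge1$ that
$$\mathbb P(L_c=t)\le(C\epsilon_1)^t,\qquad \mathbb P(L_c=t,\ q_c\ne0)\le Ce^{-g}(C\epsilon_1)^{t-1}.$$

The first bound and (3.2) give, in the $L^4$ norm of the probability space,
$$\|(u-v)(P)\|_4\le C\epsilon_1^{1/4}\sum_{P'}e^{-\operatorname{dist}(P,P')/C}|u(P')|.$$
By Young's inequality $\sum_P\|(u-v)(P)\|_4^2\le C\epsilon_1^{1/2}|u|^2$.

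The second bound, together with (3.3), Lemma 3.2 and Cauchy–Schwarz, gives
$$\mathbb E(q,h')^2\le C\sum_{c,P}\mathbb E\big[L_c^C\,v(P)^2;\ q_c\neq0,\ \operatorname{dist}(c,P)\le CL_c\big]\le Ce^{-g/2}\sum_P\|v(P)\|_4^2.$$
So the right side of (3.1) has average at most $C(\epsilon_1^{1/2}+ge^{-g/2})|u|^2$, as required. $\square$

## 4 Reflection Positive 2-Form Fields

### 4.1 The Idea of the Argument

In this section the couplings are arbitrary, and constants may depend on them. Let $S(p)$ be the spectral density of $F^\lambda$, with each plaquette placed at its centre. It is an endomorphism of $\bigwedge^2\mathbb C^4$, and $0\le S\le M$ by (2.1). It is covariant under signed permutations of the coordinates. Since $x\mapsto-x$ acts trivially on $\bigwedge^2$, it is real and symmetric.

Let $\Pi(p)$ be the projection onto $p\wedge\mathbb C^4$, which is the symbol of $\Pi$. Our goal is the following.

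**Theorem 4.1.** *The density $S$ is continuous on a punctured neighbourhood of $0$, and there are constants $a,b$ such that*
$$S(p)=a\,\Pi(p)+b\,(1-\Pi(p))+o(1)\qquad\text{as }p\to0.$$

Reflection positivity gives an analytic continuation in the momentum normal to the mirror. With both coordinate and diagonal mirrors available, a scaling limit of $S$ turns out to be an entire function of each angle of rotation. It grows slowly enough to be a trigonometric polynomial of degree two. Lattice symmetry then leaves just one term that could break rotation invariance, and positivity removes it.

**Remark 4.2.** The spectral representations below are standard [FILS]. Diagonal mirrors are used to control scalar two-point functions by Aizenman and Duminil-Copin [AD]. The use of the flat tube theorem to combine analytic continuations of correlation functions goes back to Osterwalder and Schrader [OS].

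### 4.2 Regularity of the Spectral Density

A *root* is a vector $\pm e_i$ or $\pm e_i\pm e_j$ in $\mathbb R^4$, with $i\ne j$. Our state is reflection positive in every hyperplane $\nu\cdot x=t$, where $t\in\mathbb Z$ and $\nu$ is a root or $e_5$. That is, $\langle\overline{\vartheta O}\,O\rangle\ge0$ for observables $O$ in a closed half-space, where $\vartheta$ is the reflection.

To see this, take a symmetric box and condition on the links in the mirror. For a coordinate mirror the two sides become independent. For a diagonal mirror they are coupled by the bisected plaquettes. Each of these has weight
$$w_\beta(\alpha-\vartheta\alpha)=\sum_n\hat w_\beta(n)\,e^{in\alpha}\,\overline{\vartheta e^{in\alpha}},$$
where $\alpha$ is the sum of its two links on one side. Positivity follows because $\hat w_\beta\ge0$.

**Lemma 4.3.** *For $0<|p|<1$ we have $|\nabla S(p)|\le C/|p|$. The limit of $S(te_1)$ as $t\downarrow0$ exists, and has the form $a\Pi(e_1)+b(1-\Pi(e_1))$.*

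*Proof.* Fix a root $\nu$. Translation by $\tau=2\nu/|\nu|^2$ is a product of reflections in adjacent mirrors, so it induces a positive contraction $U$ on the Osterwalder–Schrader Hilbert space. Consider an observable
$$O=\sum_{y\in\mathbb Z^4\cap\nu^\perp}f(y)F^\lambda(P+y),\qquad|f|=1,$$
with $P$ in the half-space, and let $\mu$ be its spectral measure for $U$. The Hilbert space norm is at most the $L^2$ norm. Applying this to $\sum_mr^mU^mO$ gives
$$\int\frac{\mu(d\xi)}{(1-r\xi)^2}\le\frac M{1-r^2}\qquad(0<r<1).$$
Taking $r=1-|s|/4$, we deduce that $\int|1-\xi e^{-is}|^{-2}\mu(d\xi)\le C/|s|$ for $0<|s|\le2$.

Now take two such observables, and consider their covariance after translating one by $m\tau$. Apart from boundedly many terms, each tail of this sequence is a sequence of matrix elements of powers of $U$ between observables of the same kind. By polarization, its Fourier series has derivative at most $C/|s|$. This holds for all choices of the functions $f$, and so for almost every momentum along the mirror.

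The lattice generated by $\tau$ and $\mathbb Z^4\cap\nu^\perp$ has index two. So each entry of $S$ is a sum of two such Fourier series, evaluated at $s=\tau\cdot p$ and multiplied by smooth phases. Thus $|\partial_\nu S|\le C/|\nu\cdot p|$ in the sense of distributions. If $p_i$ is a coordinate of largest modulus, then $e_i$ and the roots $e_i\pm e_j$, with suitable signs, form a basis on which $|\nu\cdot p|\ge|p|/2$. This proves the gradient bound.

For the limit, take $\nu=e_1$ and $f$ real. Translation by $e_1$ induces a self-adjoint contraction, and $\vartheta O$ is a translate of $\pm O$. The autocovariance of $O$ at $m\ne0$ is therefore $\int\xi^{|m|-1}\sigma(d\xi)$, where $\sigma$ is a real measure on $(-1,1)$ of bounded mass, with constant sign on $[0,1)$. We have
$$\sum_{m\ne0}\xi^{|m|-1}e^{-imt}=\frac{2(\cos t-\xi)}{1-2\xi\cos t+\xi^2}.$$
This is monotone for $t\in(0,1)$, and uniformly Lipschitz there if $\xi\le0$. Letting $|\hat f|^2$ concentrate at zero, we see that each diagonal entry of $S(te_1)$ is a monotone function plus a Lipschitz function. It is bounded, so it has a limit.

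Finally, $S(te_1)$ commutes with the signed permutations fixing $e_1$. Under these, $\bigwedge^2$ splits into the range and kernel of $\Pi(e_1)$, which are irreducible and inequivalent. $\square$

### 4.3 Analytic Continuation of Scaling Limits

By Lemma 4.3 the functions $S(\varepsilon p)$ are precompact for locally uniform convergence on $\mathbb R^4\setminus\{0\}$. Fix a limit point $k$ as $\varepsilon\to0$. We regard $k(p)$ as a complex bilinear form.

**Lemma 4.4.** *Let $\nu$ be a unit vector along a root, let $p\perp\nu$, and let $\Theta$ be the action on $\bigwedge^2$ of reflection in $\nu^\perp$. Then $t\mapsto k(p+t\nu)$ extends holomorphically from $t>0$ to $\operatorname{Re}t>0$, with*
$$|k(p+t\nu)|\le C|t|/\operatorname{Re}t.\tag{4.1}$$
*If also $\operatorname{Im}t\le0$ and $\Theta\xi=\bar\xi$, then*
$$\operatorname{Im}k(p+t\nu)(\xi,\xi)\ge-C|\xi|^2.\tag{4.2}$$
*The constants are independent of $p$.*

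*Proof.* Reflection positivity passes to the covariance with symbol $k$. Localizing in the momentum along the mirror and using continuity, it holds for each one-dimensional symbol $t\mapsto k(p+t\nu)$. By the spectral theorem, the inverse Fourier transform of this symbol equals $\Theta\int e^{-Ex}\rho(dE)$ for $x>0$, where $\rho$ is a positive semidefinite matrix measure. At $-x$ it equals the adjoint. Testing against $e^{-Ex}1_{x>0}$ and using $k\le M$ gives $\operatorname{tr}\rho([0,E])\le CE$.

It follows that, for real $t\ne0$,
$$k(p+t\nu)=k_\infty+\int\Big(\frac{\Theta\rho(dE)}{E+it}+\frac{\rho(dE)\Theta}{E-it}\Big),\tag{4.3}$$
where at first we subtract from the integrand its value at $t=1$, and $k_\infty$ is a polynomial. The integral grows at most logarithmically, so $k_\infty$ is constant.

On the eigenspaces of $\Theta$, the diagonal blocks of the integrand in (4.3) are $\pm2E(E^2+t^2)^{-1}$ times those of $\rho$. Comparing $t\to0$ with $t\to\infty$ and using $k\le M$ again gives $\int E^{-1}\operatorname{tr}\rho(dE)\le C$. So (4.3) holds without subtraction, with $|k_\infty|\le C$.

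Now (4.1) follows from $|E\pm it|\ge E\operatorname{Re}t/|t|$. If $\Theta\xi=\bar\xi$, then both $\xi^{\mathsf T}\Theta\rho\,\xi$ and $\xi^{\mathsf T}\rho\,\Theta\xi$ are positive measures. In the stated quadrant, $(E-it)^{-1}$ has positive imaginary part and $|E+it|\ge E$. This gives (4.2). $\square$

To combine these continuations we use the Malgrange–Zerner flat tube theorem.

**Theorem 4.5** (see [Ep, JP]). *Let $\varphi$ be continuous on $\mathbb R^2$. Suppose that, whenever either variable is fixed at a real value, $\varphi$ extends holomorphically in the other to the strip $|\operatorname{Im}z|<\gamma$, with modulus at most $K$. Then $\varphi$ extends holomorphically to $|\operatorname{Im}z_1|+|\operatorname{Im}z_2|<\gamma$, with modulus at most $K$.*

**Lemma 4.6.** *For fixed $r>0$ and $p_3,p_4$, the function $\alpha\mapsto k(r\cos\alpha,r\sin\alpha,p_3,p_4)$ is a trigonometric polynomial of degree at most two.*

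*Proof.* Apply Theorem 4.5 in the variables $\log p_1$ and $\log p_2$, using (4.1). For every small $\eta>0$, the function $k$ extends from the positive quadrant to the region
$$|\arg p_1|+|\arg p_2|<\pi/2-\eta,$$
with bound $C/\eta$.

Put $p_1=r\cos z$ and $p_2=r\sin z$, where $z=\alpha+iy$ and $0<\alpha<\pi/2$. The two arguments have opposite signs, so
$$\frac\pi2-|\arg p_1|-|\arg p_2|=\frac\pi2-|\arg\tan z|=\arctan\frac{\sin2\alpha}{|\sinh2y|}.$$
Our function therefore extends holomorphically to $|\alpha-\pi/4|<\pi/6$, with bound $Ce^{2|y|}$.

The same argument applies to the other quadrants, and to the quadrants bounded by the diagonals. The eight resulting strips cover a full period. So the function is entire, $2\pi$-periodic and $O(e^{2|y|})$. Shifting the contour shows that its Fourier coefficients vanish beyond degree two. $\square$

### 4.4 Rotation Invariance

*Proof of Theorem 4.1.* We'll show that $k$ is covariant under rotations of the $(1,2)$-plane. These act on $\bigwedge^2\mathbb C^4$ with weights $0$ and $\pm1$.

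Consider a matrix element of $k$ between weight vectors, of total weight $j$. Covariance under a quarter turn restricts its angular frequencies to the class of $j$ modulo $4$. If $|j|\le1$, Lemma 4.6 leaves only the frequency $j$, which is what covariance requires.

It remains to treat $|j|=2$. The vectors of weight $\pm1$ are $(e_1\pm ie_2)\wedge e$, for $e$ in the span of $e_3$ and $e_4$. Since $k$ is symmetric, polarization lets us use the same real $e$ in both slots. Fix $p_3,p_4$ and write $k_{ij}=k(e_i\wedge e,e_j\wedge e)$. Only the frequencies $\pm2$ occur in $k_{11}-k_{22}\pm2ik_{12}$. Using also the symmetry $p_2\mapsto-p_2$, we get
$$k_{11}-k_{22}=(p_1^2-p_2^2)\,h_1(p_1^2+p_2^2),\qquad k_{12}=p_1p_2\,h_2(p_1^2+p_2^2)\tag{4.4}$$
for some functions $h_1,h_2$. Covariance is the statement that $h_1=h_2$.

In the frame $(e_1+e_2)/\sqrt2,\ (e_2-e_1)/\sqrt2$, formula (4.4) holds with $h_1$ and $h_2$ interchanged. Applying Lemma 4.4 along the first axis of each frame shows that both functions extend holomorphically to $\mathbb C\setminus(-\infty,0]$. By analytic continuation, (4.4) then holds for $\operatorname{Re}p_1>0$ and real $p_2$.

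Fix $\zeta$ with $\operatorname{Im}\zeta<0$. For $y>0$ let $\omega=\sqrt{y^2-\zeta}$, which lies in the first quadrant. Apply (4.2) with $\nu=e_1$, $p_1=-i\omega$, $p_2=y$ and $\xi=(e_2-ie_1)\wedge e$. We obtain
$$\operatorname{Im}\big[(y^2+\omega^2)h_1(\zeta)-2\omega y\,h_2(\zeta)\big]\ge-C.$$
Dividing by $2y^2$ and letting $y\to\infty$ gives $\operatorname{Im}(h_1-h_2)(\zeta)\ge0$. The diagonal frame gives the opposite inequality. So $h_1-h_2$ is constant. Since $k$ is bounded, both functions tend to zero along the positive axis, and hence $h_1=h_2$.

The same holds in every coordinate plane, so $k$ is $SO(4)$-covariant. By Lemma 4.3 it equals $a\Pi+b(1-\Pi)$ on the positive $e_1$-axis, and therefore everywhere. All limit points thus agree, which proves the theorem. $\square$

## 5 The Layered Phase

### 5.1 The Photon

*Proof of Theorem 1.1, parts 2 and 3.* Write $a(\lambda)$ and $b(\lambda)$ for the constants of Theorem 4.1. By Plancherel's theorem and dominated convergence,
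$$\langle F^\lambda(u_\varepsilon)F^\lambda(v_\varepsilon)\rangle\to(a(\lambda)-b(\lambda))\,(u,\Pi v)+b(\lambda)\,(u,v).$$
The covariance $\langle F^s(u_\varepsilon)F^t(v_\varepsilon)\rangle$ depends on $s,t$ only through $|s-t|$, by translation and reflection in the fifth direction. Polarizing in $\lambda$ therefore gives the formula in part 2, with
$$\sum_{s,t}\lambda_s\lambda_tZ(s-t)=a(\lambda)-b(\lambda).$$

To prove summability, we use reflection positivity in the layer $s=0$. It gives
$$\langle F^0(u_\varepsilon)F^s(u_\varepsilon)\rangle=\int_{[-1,1]}\xi^{|s|}\mu(d\xi)$$
for a positive measure $\mu$. The spectral density of this sequence is at most $M|u_\varepsilon|^2$. Taking Abel sums at momenta $0$ and $\pi$, we find
$$\sum_s|\langle F^0(u_\varepsilon)F^s(u_\varepsilon)\rangle|\le\int\frac{1+|\xi|}{1-|\xi|}\,\mu(d\xi)\le2M|u_\varepsilon|^2.$$
Take $u$ first exact and then coexact. Fatou's lemma shows that $Z+B$ and $B$ are summable.

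For part 3, let $c$ be the common value of $c_P$ on plaquettes inside layers. By (2.1) and Proposition 3.1, $S(p)\ge c-4D$ on the range of the symbol of $d$. By (2.1) and Proposition 3.3, $S(p)\le c-\beta/4$ on the range of the symbol of $\delta$. By continuity these inequalities hold on the $e_1$-axis, where the two ranges are those of $\Pi(e_1)$ and $1-\Pi(e_1)$. So
$$a(\lambda)-b(\lambda)\ge\beta/4-4D\ge\beta/8$$
whenever $\beta\ge\max(\beta_1,32D)$. This holds for every unit sequence $\lambda$, so $\hat Z\ge\beta/8$. $\square$

Photons in neighbouring layers can mix, but we can undo this by a localized change of basis.

**Corollary 5.1.** *There is a summable sequence $\psi$ such that the fields $\tilde F^s=\sum_t\psi(s-t)F^t$ satisfy*
$$\lim_{\varepsilon\to0}\langle\tilde F^s(u_\varepsilon)\tilde F^t(v_\varepsilon)\rangle=\delta_{st}\,(u,\Pi v)$$
*whenever $u$ and $v$ have disjoint supports.*

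*Proof.* Take $\hat\psi=\hat Z^{-1/2}$. Since $Z$ is summable and $\hat Z>0$, the Wiener–Lévy theorem shows that $\psi$ is summable. The bound from (2.1) lets us exchange the sums over layers with the limit. $\square$

### 5.2 Wilson Loops

*Proof of Theorem 1.1, part 1.* Deleting the transverse plaquettes leaves independent four-dimensional theories. So Lemma 2.4(1) gives the claim about loops inside a layer.

For a transverse rectangle, apply Lemma 2.4(2) to the plaquettes inside layers, as in the proof of Proposition 3.1. The loop becomes $\prod_{s=1}^Te^{i(\phi^s_x-\phi^s_y)}$, where $|x-y|=R$ and the $\phi^s$ are independent spin models. Its expectation in the original theory is therefore at most $G(x-y)^T\le(Ce^{-mR})^T$. $\square$

In summary, when $\beta'$ is subcritical and $\beta$ is large, the theory behaves as Fu and Nielsen predicted.

- Rectangles crossing the layers obey an area law.
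- Loops within a layer inherit the weak coupling perimeter law of the four-dimensional theory [Gu, FS].
- There is one massless four-dimensional photon for each layer, with a summable profile in the fifth direction.

**Remark 5.2.** This behaviour differs from that of both isotropic regimes. When $\beta$ and $\beta'$ are both small, all rectangles obey an area law, by the strong coupling expansion. When both are large, Lemma 2.4(1) bounds a transverse rectangle below by its value in a weakly coupled four-dimensional slice containing it.

**Remark 5.3.** At $\beta=\infty$ the expectation of a transverse rectangle is exactly $G(x-y)^T$. So our hypothesis on $\beta'$ covers the whole range in which this limiting theory confines across the layers.
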